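\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\w}{\wedge}
\newcommand{\ww}{{\wedge\wedge}}
\newcommand{\pol}{\vartriangleright}
\newcommand{\lop}{\vartriangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}[1]{\langle #1\rangle}

\title[Reflexivity in unbounded precompact groups]{Reflexivity in precompact groups of unbounded order and in extensions of $P$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

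\begin{document}

\begin{abstract}
Galindo, Tkachenko, Bruguera and Hern\'andez characterized the reflexive precompact Abelian groups of bounded order and proved that reflexive $P$-groups are closed under extensions. We strengthen both results.
\begin{enumerate}
\item We characterize reflexivity for all precompact Abelian groups.
\item We construct, in ZFC, a reflexive precompact topology on every unbounded Abelian group of cardinality at most $\cont$. Thus countably infinite precompact groups can be reflexive. The construction shows that, in this range of cardinalities, the earlier characterization is valid exactly for the groups of bounded order.
\item We prove that $G$ is reflexive whenever a closed subgroup $H$ is reflexive and $G/H$ is a reflexive $P$-group. Nothing else is required of $H$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Noncompact precompact groups that satisfy Pontryagin duality first appeared in \cite{ACDT} and \cite{GM}. We gather in one statement the results on such groups that are closest to the present work. The terminology is explained at the end of this section.

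\begin{theorem}\label{known}
Let $G$ be a precompact Abelian group.
\begin{enumerate}
\item If $G$ is metrizable and reflexive, then it is compact \cite{Aub,Cha}.
\item If $G$ has no infinite compact subsets, then it is reflexive provided that it is pseudocompact \cite{ACDT,GM} or just Baire \cite{FHST} (see also \cite{BT,CDT}).
\item If $G$ has bounded order, then by \cite[Proposition~2.10]{GTBH} its reflexivity is equivalent to the conjunction of:
\begin{itemize}
\item[(C1)] all compact subsets of $G^\w$ are finite;
\item[(C2)] each compact subset of $G$ lies in a compact subgroup of $G$.
\end{itemize}
\item If $G$ is countable, reflexive and of bounded order, then it is finite \cite{AG}.
\end{enumerate}
\end{theorem}

Our first aim is to remove the restriction on the order from item (3). We show in Theorem~\ref{criterion} that the equivalence holds for every precompact group once compact subgroups are replaced by compact sets that can be approximated from outside by quasi-convex neighbourhoods of zero. The proof is elementary. Most of the paper goes into showing that the obvious simpler conditions do not work.

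It was observed in \cite[Remark~2.12]{GTBH} that (C2) fails in some torsion-free reflexive pseudocompact groups. Those groups have no infinite compact subsets, so they are compatible with the natural conjecture that a precompact group is reflexive if and only if it satisfies (C1) and its compact sets have compact quasi-convex hulls. Theorem~\ref{main} refutes this conjecture, together with every other one in which (C2) is replaced by a condition on the abstract group and its family of compact subspaces. On each unbounded group of cardinality at most $\cont$ it produces two precompact topologies that satisfy (C1) and have the same compact sets, of which exactly one is reflexive.

In particular $\Z$, $\Q$ and $\Z(p^\infty)$ admit reflexive precompact topologies, and item (4) is the only obstruction for countable groups (Corollary~\ref{countable}). As far as we know, no countably infinite precompact reflexive group had been found before. The groups of the first category in \cite{FHT} and the recent examples in \cite{XY} are uncountable, and the nondiscrete reflexive topologies that Gabriyelyan \cite{Ga2} constructed on unbounded groups are not precompact. Proposition~\ref{large} shows that the bound on the cardinality cannot simply be deleted.

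We also deal with extensions. According to \cite[Corollaries~3.3 and~3.5]{GTBH}, a group $G$ is reflexive if both $H$ and $G/H$ are reflexive protodiscrete groups without infinite compact subsets, for instance reflexive $P$-groups. We prove in Theorem~\ref{extension} that $H$ may be an arbitrary reflexive group.

\subsection{Notation and terminology}
Groups are Abelian and written additively, and topological groups are Hausdorff. A group $G$ is \emph{unbounded} if $mG\neq\{0\}$ for all $m\in\N=\{1,2,\dots\}$.

Let $\T=\R/\Z$. A real number that occurs in a formula in $\T$ stands for its class. For $t\in\T$ we denote by $\|t\|$ its distance to $0$ and, if $\|t\|<1/2$, by $[t]$ its representative in $(-1/2,1/2)$. Put $\T_+=\{t:\|t\|\le1/4\}$. If $t,2t,\dots,nt\in\T_+$, then $\|t\|\le 1/(4n)$. Hence the homomorphisms that send a fixed neighbourhood of zero into $\T_+$ form an equicontinuous family. We write $\|\chi\|_K=\sup_{g\in K}\|\chi(g)\|$.

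The compact group of all homomorphisms $G\to\T$, with the pointwise topology, is $G^*$. For each subgroup $A$ of $G$, the restriction $G^*\to A^*$ is onto and open. A subgroup $H$ of $G^*$ is dense if and only if it separates points. In that case it generates a precompact topology $\tau_H$ on $G$, whose continuous characters are exactly the elements of $H$ \cite{CR}.

The group $G^\w$ of continuous characters carries the compact-open topology. The group $G$ is \emph{reflexive} if the evaluation map $\alpha_G\colon G\to G^\ww$ is a topological isomorphism. For $K\subset G$ and $B\subset G^\w$ we put
\[
K^\pol=\{\chi\in G^\w:\chi(K)\subset\T_+\},\qquad
B^\lop=\{g\in G:\chi(g)\in\T_+\text{ for all }\chi\in B\},
\]
and $K^\perp$ is the annihilator of $K$. The \emph{quasi-convex hull} of $K$ is $(K^\pol)^\lop$, and $K$ is \emph{quasi-convex} if it equals its hull.

We use three standard facts. The map $\alpha_G$ is continuous if and only if the compact subsets of $G^\w$ are equicontinuous \cite[5.10]{Aub}. If $G$ has a base of quasi-convex neighbourhoods of zero, then $\alpha_G$ is injective and open onto its image \cite[6.10]{Aub}. Open subgroups of reflexive groups are reflexive \cite[Theorem~2.3]{BCM}.

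A group is \emph{protodiscrete} if its open subgroups form a base at zero, and it is a \emph{$P$-group} if its $G_\delta$-sets are open. Every $P$-group is protodiscrete \cite[Lemma~4.4.1]{AT} and has no infinite compact subsets.

\section{On the bidual of a precompact group}

Let $G$ be precompact, with completion $\varrho G$. Duality for compact groups identifies $\varrho G$ with $(G^\w)^*$, and then $\alpha_G$ becomes the inclusion map. Since $(\varrho G)^\w$ is discrete, equicontinuous subsets of $G^\w$ are finite. For $K\subset G$, let
\[
\widetilde K=\{y\in\varrho G:\chi(y)\in\T_+\text{ for all }\chi\in K^\pol\}.
\]

\begin{definition}
A compact set $L\subset G$ is \emph{strongly quasi-convex} if for every open set $O\supset L$ there is a quasi-convex neighbourhood $W$ of zero in $G$ with $L\subset W\subset O$.
\end{definition}

The equivalence of (a) and (b) below is a routine computation with polars; see \cite{Her} for the general theory. Condition (c) expresses it inside $G$.

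\begin{lemma}\label{onto}
For a precompact group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $\alpha_G$ is onto;
\item[(b)] $\widetilde K\subset G$ for every compact $K\subset G$;
\item[(c)] each compact subset of $G$ lies in a strongly quasi-convex one.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $(G^\w)^*$ is continuous if and only if it sends $K^\pol$ into $\T_+$ for some compact $K$. So $G^\ww$ is the union of the sets $\widetilde K$, and (a) is equivalent to (b).

Assume (b). The set $\widetilde K$ is the intersection of the downward directed family of compact sets $\{y\in\varrho G:\chi(y)\in\T_+\text{ for }\chi\in F\}$, where $F\subset K^\pol$ is finite. Every open subset of $\varrho G$ containing $\widetilde K$ contains one of them. The trace of that set on $G$ is the quasi-convex neighbourhood $F^\lop\supset\widetilde K$. Thus $\widetilde K$ is strongly quasi-convex.

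Assume (c). Let $K$ be compact with $0\in K$, and let $L\supset K+K$ be strongly quasi-convex. Suppose that $y\in\widetilde K\setminus L$. There is a quasi-convex neighbourhood $W\supset L$ of zero whose closure in $\varrho G$ misses $y$. If $\chi\in W^\pol$, then $\chi,2\chi\in K^\pol$, so $\|\chi(y)\|\le1/8$. As $W^\pol$ is finite, all points of $G$ close enough to $y$ belong to $(W^\pol)^\lop=W$. This contradiction gives $\widetilde K\subset L\subset G$.
\end{proof}

\begin{theorem}\label{criterion}
A precompact group $G$ is reflexive if and only if all compact subsets of $G^\w$ are finite and each compact subset of $G$ lies in a strongly quasi-convex compact subset of $G$.
\end{theorem}

\begin{proof}
If $\alpha_G$ is continuous, the compact subsets of $G^\w$ are equicontinuous and hence finite. Conversely, if they are finite, then $G^\ww$ is a topological subgroup of $\varrho G$ and $\alpha_G$ is an embedding. Now apply Lemma~\ref{onto}.
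\end{proof}

\begin{remark}\label{bounded}
This contains item (3) of Theorem~\ref{known}. A compact subgroup $L$ satisfies $\widetilde L=L$, so (C2) always implies condition (b) of Lemma~\ref{onto}. Conversely, let $K$ be compact with $mg=0$ for all $g\in K$, and put $K'=\{jg:g\in K,\ 1\le j\le m\}$. Then $(K')^\pol=K^\perp$, so the quasi-convex hull of $K'$ is a subgroup containing $K$. If $\alpha_G$ is onto, this subgroup is compact.
\end{remark}

\section{Extending $P$-groups by reflexive groups}

In this section $H$ is a closed subgroup of a topological group $G$, the map $\pi\colon G\to Q=G/H$ is the quotient homomorphism, and $r\colon G^\w\to H^\w$ is the restriction. We first extend compact families of characters in a continuous way. The tool is Hyers' theorem \cite{Hy}: if $f$ maps an Abelian group to a Banach space and $\|f(a)+f(b)-f(a+b)\|\le\delta$ for all $a,b$, then $a\mapsto\lim 2^{-k}f(2^ka)$ is additive and within $\delta$ of $f$. For the use of approximately additive maps in extension problems, see \cite{BCD}.

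\begin{lemma}\label{lift}
Let $Q$ be protodiscrete and let $E\subset H^\w$ be compact and equicontinuous. There are an open subgroup $G_1\supset H$ of $G$ and a continuous map $e\colon E\to G_1^\w$, with equicontinuous range, such that $e(\chi)$ extends $\chi$ for each $\chi\in E$.
\end{lemma}

\begin{proof}
Take a symmetric neighbourhood $V$ of zero in $G$ such that $\|\chi(h)\|\le1/10$ for $\chi\in E$ and $h\in(V+V+V)\cap H$. Choose an open subgroup $N\subset\pi(V)$ of $Q$ and a section $s\colon N\to V$ of $\pi$ with $s(0)=0$. For $a,b\in N$ define $c(a,b)\in C(E,\R)$ by
\[
c(a,b)(\chi)=\bigl[\chi\bigl(s(a)+s(b)-s(a+b)\bigr)\bigr].
\]
The function $c(a,b)+c(a+b,d)-c(a,b+d)-c(b,d)$ takes integer values and has norm at most $4/10$, so it vanishes. Thus $c$ is a symmetric cocycle. Since $C(E,\R)$ is divisible, there is $f\colon N\to C(E,\R)$ with $c(a,b)=f(a)+f(b)-f(a+b)$. Note that $f(0)=0$. By Hyers' theorem we may subtract an additive map and assume that $\|f(a)\|_\infty\le1/10$ for all $a$.

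Put $G_1=\pi^{-1}(N)$ and
\[
e(\chi)(h+s(a))=\chi(h)+f(a)(\chi)\qquad(h\in H,\ a\in N).
\]
By the choice of $f$, this is a homomorphism extending $\chi$. If $h+s(a)\in V$, then $h\in V+V$, so $\|e(\chi)\|_{V\cap G_1}\le1/5$. Hence $e(E)$ is equicontinuous. Finally, $e$ is continuous for the pointwise topology, which agrees with the compact-open topology on $e(E)$.
\end{proof}

Arbitrary extensions to $G$ of the characters $e(\chi)$ form an equicontinuous set, because $G_1$ is open. In particular $r$ is onto when $Q$ is protodiscrete.

\begin{theorem}\label{extension}
Suppose that $H$ is reflexive and that $G/H$ is protodiscrete and has no infinite compact subsets. Then $G$ is reflexive if and only if $G/H$ is reflexive.
\end{theorem}

\begin{proof}
The group $Q^\w$ carries the pointwise topology. Hence it is topologically isomorphic to $H^\perp\subset G^\w$, and $\alpha_Q$ is onto by \cite{CR}. Since $Q$ is protodiscrete, $\alpha_Q$ is also injective and open. If $G$ is reflexive, the compact subsets of $H^\perp$ are equicontinuous on $G$, and therefore on $Q$. So $Q$ is reflexive. Assume from now on that $Q$ is reflexive.\smallskip

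{\bf Claim 1.} \emph{$\alpha_G$ is continuous.}\smallskip

Let $K\subset G^\w$ be compact. As $H$ is reflexive, Lemma~\ref{lift} applies to $E=r(K)$. The characters $\chi|_{G_1}-e(r(\chi))$, $\chi\in K$, form a compact subset of the annihilator of $H$ in $G_1^\w$, which is topologically isomorphic to $(G_1/H)^\w$. The open subgroup $G_1/H$ of $Q$ is reflexive, so this set is equicontinuous. Since $e(E)$ is equicontinuous and $G_1$ is open, $K$ is equicontinuous.\smallskip

{\bf Claim 2.} \emph{$\alpha_G$ is an embedding.}\smallskip

Let $\tau_0$ be the topology of uniform convergence on the equicontinuous subsets of $G^\w$. It is coarser than the topology of $G$ and, by Claim~1 and Ascoli's theorem, it is the topology induced by $\alpha_G$. Every compact subset of $H^\w$ is the image under $r$ of an equicontinuous set, so $\tau_0$ induces the given topology on $H$. Open subgroups of $G$ are $\tau_0$-open, since their annihilators are equicontinuous. So $U+H$ is a $\tau_0$-neighbourhood of zero for each neighbourhood $U$ of zero in $G$.

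We finish as in \cite[Lemma~1]{DS}. Given $U$, take a $\tau_0$-neighbourhood $W$ of zero with $(W-W)\cap H\subset U$. Then $W\cap((U\cap W)+H)$ is a $\tau_0$-neighbourhood of zero contained in $U+U$. Hence $\tau_0$ is the topology of $G$.\smallskip

{\bf Claim 3.} \emph{$r$ is open.}\smallskip

Each compact subset of $G$ lies in a set $F+K$, with $F$ finite and $K\subset H$ compact. Let $\eps>0$. Since $G^*\to H^*$ is open, every $\chi$ in a suitable neighbourhood of zero in $H^\w$ satisfies $\|\chi\|_K<\eps$ and has an extension $\chi'\in G^*$ with $\|\chi'\|_F<\eps$. Now $r$ is onto and $Q^\w$ is dense in $Q^*$, so the continuous extensions of $\chi$ are pointwise dense among all its extensions. We may therefore take $\chi'$ continuous, and then $\|\chi'\|_{F+K}<2\eps$. This proves Claim~3.\smallskip

Let finally $\Psi\in G^\ww$. Since $\alpha_Q$ is onto, there is $g\in G$ such that $\Psi-\alpha_G(g)$ vanishes on $H^\perp$. By Claim~3 it factors through a continuous character of $H^\w$, which is $\alpha_H(h)$ for some $h\in H$. Thus $\Psi=\alpha_G(g+h)$.
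\end{proof}

\begin{corollary}
If $H$ is reflexive and $G/H$ is a reflexive $P$-group, then $G$ is reflexive.
\end{corollary}

\begin{remark}
The hypothesis on the compact subsets of $G/H$ is needed in Theorem~\ref{extension}. In \cite[Example~4.3]{GTBH} the subgroup is reflexive, the quotient is a power of $\Z(2)$, and the extension is not reflexive.
\end{remark}

\section{Square-summable characters of unbounded groups}\label{sec:S}

In this section $G$ is an unbounded abstract group. We attach to it an auxiliary group $S$ of characters. For $G=\Z$ this is one of the groups of Aaronson and Nadkarni \cite{AN}. The duality of groups of this kind was studied by Gabriyelyan \cite{Ga1,Ga2}, and Lemma~\ref{dualS} is a variant of his computations. The reduction to three cases below is also used in \cite{Ga2}.

It is well known that $G$ contains a subgroup $A$ isomorphic to $\Z$, to some $\Z(p^\infty)$, or to a direct sum of a sequence of finite cyclic groups whose orders tend to infinity. We may therefore choose $A$ with distinct generators $u_n$, $n\in\N$, and defining relations
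\[
q_nu_n=u_{\nu(n)},\qquad\text{where }q_n\ge2^n\text{ and }u_0=0.
\]
In the three cases, $\nu(n)$ is $n+1$, $n-1$ and $0$, respectively.

For a real sequence $s=(s_n)_{n\in\N}$ put $s_0=0$ and $(Ts)_n=s_n-s_{\nu(n)}/q_n$. The assignment $u_n\mapsto s_n+\Z$ defines an element $\hat s$ of $A^*$ exactly when $Ts$ belongs to $\Lambda=\prod_n q_n^{-1}\Z$. As an operator on $\ell_2$, the map $T$ is within $1/2$ of the identity. So it is invertible there, and $T$ and $T^{-1}$ have norm at most $2$. We write $|\cdot|_1$ and $|\cdot|_2$ for the norms of $\ell_1$ and $\ell_2$, $e_n$ for the unit vectors, and $a\cdot s=\sum a_ns_n$.

For a real sequence $f$, let
\[
S_f=\Bigl\{\chi\in G^*:\sum_n\|\chi(u_n)-f_n\|^2<\infty\Bigr\},\qquad S=S_0.
\]
We give $S$ the group topology with basic neighbourhoods
\[
W(F,\delta)=\Bigl\{\sigma\in S:\|\sigma\|_F\le\delta,\ \sum_n\|\sigma(u_n)\|^2\le\delta^2\Bigr\},
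\]
where $F\subset G$ is finite and $\delta>0$. It embeds as a closed subgroup in $G^*\times(\ell_2/\Z^{(\N)})$, so it is \v Cech-complete and hence Baire.

\begin{lemma}\label{round}
Given a finite $F\subset G$ and $\eps>0$, there is $N$ with the following property. For each real sequence $f$ vanishing on $[1,N]$ there is $\chi\in G^*$ with
\[
\|\chi\|_F\le\eps\quad\text{and}\quad\sum_n\|\chi(u_n)-f_n\|^2\le\eps^2.
\]
Moreover, for every real sequence $f$ the set $S_f$ is a coset of $S$ and is dense in $G^*$.
\end{lemma}

\begin{proof}
If $f$ vanishes on $[1,N]$, then $Tf$ vanishes on $[1,N-1]$. Rounding its other coordinates, we get $t\in\Lambda$ with $|t-Tf|_2\le2^{1-N}$. Put $s=f+T^{-1}(t-Tf)$. Then $Ts=t$ and $|s-f|_2\le2^{2-N}$. In particular $|s_n|\le2^{2-N}$ for $n\le N$. Since $G^*\to A^*$ is open, $\hat s$ has an extension $\chi$ as required once $N$ is large in terms of $F$ and $\eps$.

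Changing finitely many terms of $f$ does not change $S_f$. Hence $0$ is in the closure of every $S_f$. The translates of $S_f$ are sets of the same form, and the last assertion follows.
\end{proof}

Let $B_m=\{a\in\Z^{(\N)}:|a|_1\le m\}$ and $u(a)=\sum a_nu_n$. We call a subset of $G$ \emph{small} if it lies in $F+u(B_m)$ for some finite $F\subset G$ and some $m$.

\begin{lemma}\label{dualS}
For each neighbourhood $W$ of zero in $S$ there is a small set $E$ such that every homomorphism $y\colon S\to\T$ with $y(W)\subset\T_+$ is the evaluation at a point of $E$.
\end{lemma}

\begin{proof}
These homomorphisms form an equicontinuous family. So they have only finitely many restrictions to the compact subgroup $(G/A)^*$ of $S$. Hence there is a finite $F\subset G$ such that, for each $y$ and a suitable $g\in F$, the value $y(\sigma)-\sigma(g)$ depends only on $\sigma|_A$. Define a homomorphism $z\colon\Lambda\cap\ell_2\to\T$ by
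\[
z(Ts)=y(\sigma)-\sigma(g),\qquad\text{where }s\in\ell_2\text{ and }\sigma|_A=\hat s.
\]
By equicontinuity, the boundedness of $T^{-1}$ and the openness of $G^*\to A^*$, there is $\eta>0$, independent of $y$, such that $z(t)\in\T_+$ whenever $|t|_2\le2\eta$. Fix $N$ with $\sum_{n>N}q_n^{-2}\le\eta^2$. Choose reals $c_n$ with $|c_n|\le q_n/2$ and $z(e_n/q_n)=c_n/q_n$. Then $|c_n/q_n|\le1/4$ for $n>N$.

Let $t\in\Lambda$ have finite support in $(N,\infty)$, with $|t|_2\le2\eta$. We can go from $0$ to $t$ by steps $\pm e_n/q_n$, $n>N$, without leaving the ball of radius $2\eta$. Along this path the inner product with $c$ stays in $[-1/4,1/4]+\Z$ and changes by at most $1/4$ at each step. Therefore $|c\cdot t|\le1/4$.

Let now $v$ be a real vector with finite support in $(N,\infty)$ and $|v|_2\le\eta$. Round each $|v_n|$ up to a multiple of $1/q_n$ and give it the sign of $c_n$. This produces a vector $t$ as above, whence $\sum|c_nv_n|\le1/4$. So $\sum_{n>N}c_n^2\le(4\eta)^{-2}$, and $|c|_2\le M$ for a constant $M$ independent of $y$.

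By continuity, $z(t)=c\cdot t$ in $\T$ for all $t\in\Lambda\cap\ell_2$. Let $a\in\ell_2$ be the image of $c$ under the adjoint of $T$. Then $y(\sigma)-\sigma(g)=a\cdot s$ whenever $s\in\ell_2$ and $\sigma|_A=\hat s$. Taking $\sigma=0$ and $s=e_n$ we see that $a_n\in\Z$. Thus $|a|_1\le|a|_2^2\le4M^2$, and $y$ is the evaluation at $g+u(a)$.
\end{proof}

\begin{corollary}\label{seqsmall}
Every convergent sequence in $(G,\tau_S)$ is small.
\end{corollary}

\begin{proof}
We may assume that $g_k\to0$. The closed sets $\{\sigma:\|\sigma(g_k)\|\le1/8\text{ for all }k\ge j\}$ cover the Baire group $S$, so one of them has interior points. Taking differences, we find $j$ and a neighbourhood $W$ of zero such that $\sigma(g_k)\in\T_+$ for $\sigma\in W$ and $k\ge j$. Apply Lemma~\ref{dualS} and recall that $S$ separates points.
\end{proof}

We give $B_m$ the topology of coordinatewise convergence, in which it is compact and metrizable. If $a^k\to0$ in $B_m$, the support of $a^k$ eventually avoids each finite set. Consequently
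\begin{equation}\label{asym}
\|\chi(u(a^k))-a^k\cdot f\|\longrightarrow0\qquad\text{for every }\chi\in S_f.
\end{equation}
Applied to differences, with $f=0$, this shows that $u\colon B_m\to(G,\tau_S)$ is continuous.

\section{Reflexive precompact topologies on unbounded groups}

Let $G$ be unbounded with $|G|\le\cont$, and keep the notation of Section~\ref{sec:S}. We shall define a group $H\subset G^*$ that approximates $S$ uniformly on each compact set, but has no nontrivial convergent sequences.

Split $\N$ into three infinite parts and relabel them as follows.
\begin{itemize}
\item The first part is the binary tree $2^{<\omega}$.
\item The second is a disjoint union of finite sets $J_s$, one for each $s\in2^{<\omega}$ of length $j\ge1$, with $|J_s|=j^2$.
\item The third is $\Z^2$.
\end{itemize}
The first two parts will destroy convergent sequences in the dual. The third is there to produce the nonreflexive topology.

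Put $\theta=\sqrt2-1$ and let $d\colon\omega\to\N$ take each value infinitely often. Define $\phi\colon\Z^2\to\T$ by $\phi(v)=\arg(v)/2\pi$ for $v\ne0$ and $\phi(0)=0$.

Let $\mathcal R$ be the family of all sets of the following forms, where $K\subset G$ is countable, $\psi\in G^*$, $\eps>0$, and $(g_k)$ is a sequence in $G$:
\begin{itemize}
\item[(R1)] $\{\chi\in G^*:\|\chi-\psi\|_K\le\eps\}$;
\item[(R2)] $\{\chi\in G^*:\chi(g_k)\not\to0\}$;
\item[(R3)] $\{\chi\in G^*:\|\chi(g_k)\|\ge1/4\text{ for all large }k\}$.
\end{itemize}
A set of type (R1) depends on $\psi$ only through $\psi|_K$, so $|\mathcal R|\le\cont$. Fix a map $x\mapsto(R_x,h_x)$ of $2^\omega$ onto $\mathcal R\times C(\T,\R)$ with infinite fibres. For $x\in2^\omega$, with initial segments $x|j$, define a bounded real sequence $f_x$ by
\[
f_x(x|j)=\frac{\theta}{d(j)},\qquad
f_x(n)=\frac1j\ \ (n\in J_{x|j}),\qquad
f_x(v)=h_x(\phi(v))\ \ (v\in\Z^2),
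\]
and by $0$ at all other indices. Choose $\chi_x\in S_{f_x}$, taking it in $R_x$ whenever this is possible. Let $H$ be the group generated by all the $\chi_x$. Then
\begin{equation}\label{star}
\text{if $R\in\mathcal R$ meets $S_{f_x}$ for every $x$, then $R$ meets $H$.}
\end{equation}
By Lemma~\ref{round}, this applies to the sets (R1) with $K$ finite. So $H$ is dense in $G^*$, and $\tau=\tau_H$ is a precompact Hausdorff topology with dual $H$.

\begin{lemma}\label{compact}
Every $\tau$-compact set $K$ is countable and small, and $\tau$ agrees with $\tau_S$ on $K$.
\end{lemma}

\begin{proof}
Suppose that $K$ is uncountable. Choose recursively $g_k\in K\setminus A_k$, where $A_k=A+\hull{g_j:j<k}$, and let $g$ be a cluster point of $(g_k)$. The chain of subgroups $A_k\cap\hull g$ is constant from some $k_0$ on. For $k\ge k_0$ we have $g_k\notin A_k+\hull g$. Indeed, $g_k-ng\in A_k$ would give $ng\in A_{k+1}\cap\hull g\subset A_k$, and so $g_k\in A_k$.

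Given $x$, restrict $\chi_x$ to $A_{k_0}+\hull g$ and extend it step by step to the groups $A_{k+1}+\hull g$, and then to $G$. At step $k$ the admissible values at $g_k-g$ form a coset of a nonzero closed subgroup of $\T$, so we can choose one of norm at least $1/4$. The resulting character agrees with $\chi_x$ on $A$ and hence lies in $S_{f_x}$. By \eqref{star}, some $\chi\in H$ satisfies $\|\chi(g_k-g)\|\ge1/4$ for all large $k$. This contradicts the choice of $g$. So $K$ is countable, and therefore metrizable.

Suppose that $(g_k)$ is a sequence in $G$ and $\sigma(g_k)\not\to0$ for some $\sigma\in S$. For each $x$, one of $\chi_x$ and $\chi_x+\sigma$ belongs to the corresponding set (R2). By \eqref{star}, $g_k\not\to0$ in $\tau$. Hence the identity $(K,\tau)\to(K,\tau_S)$ is continuous, and so it is a homeomorphism.

Write $K$ as an increasing union of finite sets $F_m$. If $K$ is not small, choose $g_m\in K\setminus(F_m+u(B_m))$. Some subsequence converges, so by Corollary~\ref{seqsmall} infinitely many terms lie in one translate of some $u(B_l)$. If $g$ is one of them, then $g_m\in g+u(B_{2l})$ for infinitely many $m$. This is impossible once $g\in F_m$ and $m\ge2l$.
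\end{proof}

The next lemma converts convergence modulo $\Z$ into convergence in $\R$. This will allow us to use convexity.

\begin{lemma}\label{real}
Suppose that $a^k\to0$ in $B_m$ and $u(a^k)\to0$ in $\tau$. Then
\[
\mu_k(h):=\sum_{v\in\Z^2}a^k_v\,h(\phi(v))\longrightarrow0
\quad\text{and}\quad a^k\cdot f_x\longrightarrow0
\]
in $\R$, for all $h\in C(\T,\R)$ and $x\in2^\omega$.
\end{lemma}

\begin{proof}
Put $r_k(x)=\sum_j a^k_{x|j}\,\theta/d(j)$. Since $f_x$ tends to zero on the second part of $\N$, we have
\[
a^k\cdot f_x=r_k(x)+\mu_k(h_x)+o(1).
\]
By \eqref{asym} applied to $\chi_x$, this tends to zero modulo $\Z$.

Given $h$, take $m+1$ distinct points $x$ with $h_x=h$. Their branches are pairwise disjoint outside a finite set. So for each large $k$ the support of $a^k$ misses one of these branches, and for that point $r_k(x)=0$. Hence $\mu_k(h)\to0$ modulo $\Z$. Apply this to $\lambda h$, where $\lambda>0$ and $m\lambda\|h\|_\infty\le1/4$. It follows that $\mu_k(h)\to0$ in $\R$.

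Consequently $r_k(x)\to0$ modulo $\Z$ for every $x$. Each $r_k(x)$ is a sum of $m$ elements of $\{0\}\cup\{\pm\theta/j:j\in\N\}$, and these sums form a compact subset of $\theta\Q$. Since $\theta\Q\cap\Z=\{0\}$, we conclude that $r_k(x)\to0$ in $\R$.
\end{proof}

\begin{lemma}\label{dense}
For every $\tau$-compact set $K$, both $H$ and $S$ are dense in $H+S$ with respect to $\|\cdot\|_K$.
\end{lemma}

\begin{proof}
Fix $x$. We claim that $S_{f_x}$ contains elements $\chi$ with $\|\chi\|_K$ arbitrarily small.

Let $K\subset F+u(B_m)$ with $F$ finite. For $g\in F$ put $D_g=\{a\in B_m:g+u(a)\in K\}$. By Lemma~\ref{compact} and the $\tau_S$-continuity of $u$, the set $D_g$ is closed in $B_m$ and $u$ is $\tau$-continuous on it. If $a^k\to a$ in $D_g$, then Lemma~\ref{real} applies to $a^k-a\in B_{2m}$. So $a\mapsto a\cdot f_x$ is continuous on each $D_g$, and hence on the compact space $D=\bigcup_{g\in F}D_g$.

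Given $\eps>0$, take $N$ from Lemma~\ref{round}. For $j\ge N$ let $w_j$ be the truncation of $f_x$ to $[1,j]$. The continuous functions $a\mapsto a\cdot w_j$ are uniformly bounded on $D$ and converge pointwise to $a\mapsto a\cdot f_x$. By dominated convergence they converge weakly in $C(D,\R)$. Mazur's theorem provides a finite convex combination $w$ of the $w_j$ such that $|a\cdot(f_x-w)|\le\eps$ for all $a\in D$.

The sequence $f_x-w$ vanishes on $[1,N]$. Let $\chi$ be the character that Lemma~\ref{round} gives for it. Then $\chi\in S_{f_x}$, because $w$ has finite support. For $g\in F$ and $a\in D_g$,
\[
\|\chi(g+u(a))\|\le\eps+|a\cdot(f_x-w)|+m\eps\le(m+2)\eps.
\]
This proves the claim.

With $\chi$ as in the claim, $\chi_x-\chi\in S$ approximates $\chi_x$ on $K$. Hence $S$ is dense in $H+S$. Also, for $\sigma\in S$ the character $\sigma+\chi\in S_{f_x}$ approximates $\sigma$ on $K$. As $x$ is arbitrary and $K$ is countable, \eqref{star} and (R1) show that $\sigma$ is in the closure of $H$.
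\end{proof}

\begin{lemma}\label{surj}
The evaluation map of $(G,\tau)$ is onto.
\end{lemma}

\begin{proof}
Let $\Psi\in(G,\tau)^\ww$. There is a compact set $K$ with $\Psi(K^\pol)\subset\T_+$, so $\Psi$ is $\|\cdot\|_K$-continuous on $H$. By Lemma~\ref{dense} it extends to a $\|\cdot\|_K$-continuous homomorphism $\overline\Psi\colon H+S\to\T$. Since $K$ is small, $\|\cdot\|_K$ is continuous on the topological group $S$. By Lemma~\ref{dualS}, $\overline\Psi$ agrees on $S$ with the evaluation at some $g\in G$. Both maps are continuous for $\|\cdot\|_{K\cup\{g\}}$, so by Lemma~\ref{dense} they agree on $H$.
\end{proof}

\begin{lemma}\label{finite}
All compact subsets of $(G,\tau)^\w$ are finite.
\end{lemma}

\begin{proof}
If $\psi=\sum m_x\chi_x$ is a finite integer combination and $m_x\ne0$, then
\begin{equation}\label{label}
\psi(u_{x|j})\longrightarrow\pm\theta\notin\T_+\qquad\text{as }j\to\infty\text{ with }d(j)=|m_x|.
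\end{equation}
So the $\chi_x$ are free generators of $H$, and the countable group $A$ separates the elements of $H$. Compact subsets of $(G,\tau)^\w$ are therefore metrizable. It suffices to show that no sequence $(\psi_k)$ of distinct elements converges to zero.\smallskip

{\bf Case 1.} \emph{Infinitely many generators occur in the $\psi_k$.}\smallskip

Passing to a subsequence, we may assume that $\chi_{x_k}$ occurs in $\psi_k$ and that the points $x_k$ have pairwise incomparable initial segments $s_k$. By \eqref{label} we can lengthen $s_k$ along $x_k$ so that $\psi_k(u_{s_k})\notin\T_+$. Each branch of the tree contains at most one $s_k$. Hence $\chi_x(u_{s_k})\to0$ for every $x$, and $\{0\}\cup\{u_{s_k}:k\in\omega\}$ is compact. Its polar contains no $\psi_k$.\smallskip

{\bf Case 2.} \emph{All the $\psi_k$ lie in $\hull{\chi_{x_1},\dots,\chi_{x_r}}$, with $x_1,\dots,x_r$ distinct.}\smallskip

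The set
\[
U=\{0\}\cup\Bigl\{u_n:n\in\bigcup\nolimits_sJ_s\Bigr\}
\]
is compact, since every $f_x$ tends to zero on the second part of $\N$. The numbers $\rho_n=\sum_i\|\chi_{x_i}(u_n)-f_{x_i}(n)\|$ form an element of $\ell_2$. Let $\psi=\sum m_i\chi_{x_i}$, let $M=\max|m_i|=|m_l|$, and put $J=J_{x_l|2M}$. If $M$ is large enough, the segments $x_i|2M$ are distinct and $\sum_{n\in J}\rho_n^2\le1/16$. As $|J|=4M^2$, some $n\in J$ has $\rho_n\le1/(8M)$. At this index $\sum_i m_if_{x_i}(n)=\pm1/2$, so $\|\psi(u_n)-1/2\|\le M\rho_n\le1/8$. Thus $U^\pol$ contains only finitely many $\psi_k$.
\end{proof}

We turn to the second topology. Let $f_*$ be a real sequence that represents $\phi$ on $\Z^2$ and vanishes elsewhere. Choose $\chi_*\in S_{f_*}$, and put $H'=H+\hull{\chi_*}$ and $\tau'=\tau_{H'}$.

\begin{lemma}\label{winding}
The topologies $\tau$ and $\tau'$ have the same compact sets. Moreover, $(G,\tau)^\w$ is an open subgroup of $(G,\tau')^\w$ with infinite cyclic quotient.
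\end{lemma}

\begin{proof}
For the first assertion we show that $\chi_*$ is continuous on $\tau$-compact sets. These are metrizable, so it is enough to prove that each sequence $g_k\to0$ in $\tau$ has a subsequence along which $\chi_*(g_k)\to0$.

By Lemma~\ref{compact} we may assume that $g_k=g+u(b^k)$, where $b^k\to b$ in some $B_m$. Taking limits in $\tau_S$ gives $g+u(b)=0$. So $g_k=u(a^k)$, with $a^k=b^k-b\to0$ in $B_{2m}$. We may further assume that the restriction of $a^k$ to $\Z^2$ is $\sum_{i=1}^r\epsilon_ie_{v_{i,k}}$, with $r$ and the signs $\epsilon_i$ fixed, and that $\phi(v_{i,k})\to z_i$ in $\T$. Lemma~\ref{real} says that the measure $\sum\epsilon_i\delta_{z_i}$ is zero. By \eqref{asym}, $\chi_*(g_k)\to\sum\epsilon_iz_i=0$.

It follows that $(G,\tau)^\w$ is a topological subgroup of $(G,\tau')^\w$. For adjacent points $v,w\in\Z^2$ we have $\phi(w)-\phi(v)\to0$ as $v\to\infty$. Since each $h_x$ is uniformly continuous, the set
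\[
E=\{0\}\cup\{u_w-u_v:v,w\in\Z^2\text{ adjacent}\}
\]
is compact. We claim that if $\psi\in H+m\chi_*$ and $\|\psi\|_E<1/4$, then $m=0$.

The sum of the numbers $[\psi(u_w-u_v)]$ over the oriented boundary of a unit square is an integer of absolute value less than $1$, so it is zero. Adding up squares, we see that the sum over the counterclockwise boundary of $[-n,n]^2$ is zero for every $n$. On the other hand, there are $h\in C(\T,\R)$ and reals $\rho_v\to0$ with $\psi(u_v)=m\phi(v)+h(\phi(v))+\rho_v$. For large $n$, every edge $(v,w)$ of that boundary satisfies
\[
[\psi(u_w-u_v)]=m[\phi(w)-\phi(v)]+h(\phi(w))-h(\phi(v))+\rho_w-\rho_v,
\]
because the right-hand side is a small representative of $\psi(u_w-u_v)$. The boundary winds once around the origin, so these numbers add up to $m$. Hence $m=0$.

The claim shows that $H$ is open in $H'$. Applied to $\psi=0$, it also shows that $m\chi_*\notin H$ for $m\neq0$.
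\end{proof}

\begin{theorem}\label{main}
Every unbounded group $G$ with $|G|\le\cont$ admits precompact group topologies $\tau\subset\tau'$ with the following properties.
\begin{enumerate}
\item $(G,\tau)$ is reflexive.
\item $(G,\tau')$ is not reflexive, and $(G,\tau')^\ww\cong(G,\tau)\times\T$.
\item The two topologies have the same compact sets. All of these are countable and some are infinite, so {\rm(C2)} fails.
\item For both topologies, {\rm(C1)} holds and compact sets have compact quasi-convex hulls.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) follows from Lemmas~\ref{surj} and~\ref{finite}, by Lemma~\ref{onto} and Theorem~\ref{criterion}.

By Lemma~\ref{winding}, $(G,\tau')^\w\cong(G,\tau)^\w\times\Z$ with $\Z$ discrete. This gives (C1) for $\tau'$ and the description of the bidual. A nonzero character of $H'$ that vanishes on $H$ is continuous, but it is not an evaluation because $H$ separates points. This proves (2).

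Item (3) follows from Lemmas~\ref{compact} and~\ref{winding}, since the compact set $U$ in the proof of Lemma~\ref{finite} is infinite and countable compact groups are finite.

Finally, the quasi-convex hull of a compact set $K$ in $(G,\tau)$ is compact by Lemma~\ref{onto}, and so it is $\tau'$-compact. The hull of $K$ in $(G,\tau')$ is a $\tau'$-closed subset of it.
\end{proof}

We can now determine the range of validity of Theorem~\ref{known}\,(3) up to the continuum.

\begin{corollary}\label{range}
For a group $G$ with $|G|\le\cont$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has bounded order;
\item[(b)] a precompact topology on $G$ is reflexive exactly when it satisfies {\rm(C1)} and {\rm(C2)};
\item[(c)] any two precompact topologies on $G$ that satisfy {\rm(C1)} and have the same compact sets are both reflexive or both nonreflexive.
\end{itemize}
\end{corollary}

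\begin{proof}
Theorem~\ref{known}\,(3) says that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{countable}
A countably infinite group admits a reflexive precompact group topology if and only if it is unbounded.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Theorem~\ref{known}\,(4).
\end{proof}

It is natural to ask whether Theorem~\ref{main} holds for all unbounded groups. It does not.

\begin{proposition}\label{large}
Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality. If $|G|=\kappa$ and $|mG|<\kappa$ for some $m\in\N$, then $G$ admits no reflexive precompact topology. This applies to the unbounded group $\Z\oplus\Z(2)^{(\kappa)}$.
\end{proposition}

\begin{proof}
Suppose that $G$ carries such a topology. Call two relatively compact sequences $(g_k)$ and $(g'_k)$ equivalent if $mg_k=mg'_k$ for all $k$. There are at most $|mG|^\omega<\kappa$ classes. Choose one sequence from each class, and let $Z$ be the set of all their terms. The closure of a set of cardinality $\lambda$ has at most $2^{2^\lambda}$ points. So $G$ is the union of an increasing sequence of closed subgroups $G_n\supset Z$ of cardinality less than $\kappa$.

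By the Baire theorem, a compact subgroup meets some $G_n$ in a subgroup of finite index, and hence it lies in some $G_n$. By Remark~\ref{bounded}, so does every compact set annihilated by $m$. A relatively compact sequence differs from its chosen representative by a sequence in such a set. Therefore every relatively compact sequence lies in some $G_n$, and the same follows for every compact set.

Choose nonzero characters $\chi_n\in G_n^\perp$. Then $\chi_n\to0$ in $G^\w$, contrary to (C1).
\end{proof}

\begin{remark}
The groups in Proposition~\ref{large} satisfy condition (b) of Corollary~\ref{range} vacuously, since (C1) and (C2) together always imply reflexivity. So that corollary also needs a restriction on the cardinality. We have not determined which groups of cardinality greater than $\cont$ admit a reflexive precompact topology.
\end{remark}

\end{document}
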